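\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,url}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\N{\mathbb N}
\def\Fc{\mathcal F}\def\Kc{\mathcal K}\def\Ec{\mathcal E}
\def\d{\mathrm d}\def\e{\mathrm e}\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Cutoff and duels: the most exciting game with many players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aldous asked for the win-probability martingale of maximal entropy. For a full-length match between $n$ players, the optimiser is driven by the solution of the Monge--Amp\`ere equation $\det\nabla^2u=\e^{2u}$ on the simplex, which is known explicitly only for $n=2$. We determine the optimal game in the limit of many players. We show that $u$ is within $1/2$ of an explicit function in every dimension, and that the optimal volatility is uniformly elliptic on the logarithmic scale, with numerical constants. The finite games then extend continuously to a game with infinitely many players. Our main results describe how a large contest is decided. For equal players there is a cutoff: when the remaining time is $n^{-2}\exp(-\lambda\sqrt{8\log n})$, the leader's win-probability converges to the Gaussian distribution function $\Phi(\lambda)$. At no time are more than two players in contention. The game converges to a sequence of duels between an incumbent and challengers who arrive as a Poisson process, and each duel is a copy of the most exciting two-player game. The same description holds, with an explicit clock, whenever all initial win-probabilities are small.

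\medskip\noindent{\bf Keywords:} win-martingale, specific relative entropy, Monge--Amp\`ere equation, dimension-free estimates, cutoff, Poisson limit.
\end{abstract}

\section{Introduction}

One of the open problems of Aldous \cite{Aldous} asks for the most random way in which a match can unfold. Let $M_i(t)$ be the probability that player $i$ wins, given what has been seen by time $t\in[0,1]$. Then $M$ is a martingale that ends at a vertex of the simplex, and the problem is to find the one with the largest entropy. Aldous derived a PDE for two players and asked
\begin{enumerate}
\item[Q1:] for an explicit solution or, failing that, for well-posedness;
\item[Q2:] for its qualitative behaviour;
\item[Q3:] for the law of the win-probability at half-time.
\end{enumerate}
Guo, Howison, Possama\"i and Reisinger \cite{GHPR} studied these questions for a two-player match that may end early. They obtained regularity from uniform ellipticity and analysed the solution close to the terminal time. Backhoff-Veraguas and Beiglb\"ock \cite{BB} solved explicitly the two-player match that runs its full length. The work closest to ours is that of Backhoff, Wang and Zhang \cite{BWZ}, who proved that the full-length problem is well-posed for any number $n$ of players. Their estimates are for fixed $n$, and no formula is known for $n\ge3$. Later results on other criteria \cite{BZ} and on statistical interpretations \cite{CE} concern two players. We know of no earlier description of the optimal game for large $n$.

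For the full-length match with many players we give the following answers.
\begin{enumerate}
\item[A1:] The entropy is explicit up to an error of at most $1/2$ for all $n$ and all initial probabilities (Theorem \ref{th:bounds}), and up to a vanishing error for equal players. The game has a well-defined limit with infinitely many players (Theorem \ref{th:infinite}).
\item[A2:] The leader's win-probability is asymptotically a deterministic, explicit function of time (Theorem \ref{th:leader}). The contest becomes a `winner stays on' tournament whose rounds are the two-player games of \cite{BB} (Theorem \ref{th:duels}).
\item[A3:] For equal players, the rescaled half-time probabilities are asymptotically independent and log-normal (Corollary \ref{cor:equal}).
\end{enumerate}

Let $\Delta_n:=\{x\in(0,\infty)^n:\sum_ix_i=1\}$ and $H_n:=\{\xi\in\R^n:\sum_i\xi_i=0\}$. Determinants on $H_n$ are computed in the coordinates obtained by dropping one index, the choice of which is immaterial. The problem is to maximise
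\begin{equation}\label{eq:problem}
\E\bigg[\frac12\int_0^1\log\det\Sigma_t\,\d t\bigg]
\end{equation}
over continuous martingales with $\d\langle M\rangle_t=\Sigma_t\,\d t$ that start from $x\in\Delta_n$ and end at a vertex. Up to a constant, \eqref{eq:problem} is minus the specific relative entropy with respect to Brownian motion, in the integral form used in \cite{BB,BWZ}.

We use the following facts from \cite[Theorems 1.1 and 1.2]{BWZ}, where the function $2u_n$ is called $g$. The equation
\begin{equation}\label{eq:MA}
\det\nabla^2u=\e^{2u}\ \text{ in }\Delta_n,\qquad u\longrightarrow+\infty\ \text{ at }\partial\Delta_n,
\end{equation}
which goes back to Cheng and Yau \cite{CY}, has a unique smooth convex solution $u=u_n$. Regard $a=a_n:=(\nabla^2u)^{-1}$ as an $n\times n$ covariance matrix with range $H_n$. Then, for each $n$,
\begin{equation}\label{eq:BWZgrad}
\sup_{\Delta_n}\nabla u^\top a\,\nabla u<\infty.
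\end{equation}
The value of \eqref{eq:problem} is $-u_n(x)$. The optimiser is unique in law, and is given in the logarithmic clock $s=-\log(1-t)$ by
\begin{equation}\label{eq:SDE}
M(t)=X(s),\qquad \d X(s)=a(X(s))^{1/2}\,\d W(s),\qquad X(0)=x.
\end{equation}
We call $X$ the $n$-player game and write $\P_x$ for its law. By uniqueness, relabelling the players relabels the game. For $n=2$ one has $\d X_1=\pi^{-1}\sin(\pi X_1)\,\d W$, as in \cite{BB}.

Throughout, $|\cdot|$ is the Euclidean norm, $\gamma:=1/200$, and $C$ denotes numerical constants, which never depend on $n$ or $x$. Set
\[
V(x):=\log|x|-\sum_i\log x_i,\qquad A_{ij}(x):=\frac{a_{ij}(x)}{x_ix_j},\qquad P(x):=I-\frac{xx^\top}{|x|^2},\qquad \rho_0(x):=\frac{\sum_ix_i^4}{|x|^4}.
\]
The matrix $A$ is the covariance rate of the processes $\log X_i$. The function $V$ is the volumetric barrier of Vaidya \cite{Vaidya} for the simplex.

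\begin{Theorem}\label{th:bounds}
For every $n\ge2$, the following hold on $\Delta_n$.
\begin{enumerate}
\item[$(i)$] $V\le u_n\le V+\frac12$, and $u_n\ge V+\frac12-C\rho_0^\gamma$.
\item[$(ii)$] $A_{ii}\le1$ for all $i$, \ $\sum_i(1-A_{ii})\le2$, \ and \ $\frac1{20}P\le A\le5P$.
\end{enumerate}
\end{Theorem}

Both constants in $V\le u_n\le V+\frac12$ are optimal. The first is approached at the vertices of $\Delta_2$, and the second at the barycentre as $n\to\infty$.

To let $n$ tend to infinity, consider the closed subset $\Kc:=\{x\in[0,1]^\N:\sum_ix_i\le1\}$ of $\ell^2$. The set $\Kc_0$ of finitely supported probability vectors is dense in $\Kc$, because missing mass can be shared among many players. For $x\in\Kc_0$, let $\P_x$ be the game among the players with $x_i>0$. Let $h(x):=u(x)+\sum_{i:x_i>0}\log x_i$, where $u$ is the solution of \eqref{eq:MA} for these players. A one-player game is constant, with $u_1:=0$.

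\begin{Theorem}\label{th:infinite}
The map $x\longmapsto\P_x$ has a unique weakly continuous extension from $\Kc_0$ to $\Kc$, with values in the laws on $C([0,\infty);\Kc)$. The function $h$ extends continuously to $\Kc\setminus\{0\}$. The family $(\P_x)_{x\in\Kc}$ is Markov, and if $m:=\sum_ix_i>0$ then:
\begin{enumerate}
\item[$(i)$] under $\P_x$ each $X_i$ is a martingale, $\sum_iX_i\equiv m$, and exactly one coordinate converges to $m$;
\item[$(ii)$] if $x$ has finite support, $\P_x$ is the law of $mX$ under $\P_{x/m}$.
\end{enumerate}
\end{Theorem}

This is the analogue for Aldous's problem of the infinitely-many-alleles limit of the Wright--Fisher diffusion, due to Ethier and Kurtz \cite{EK}. Here, however, the point $0\in\Kc$ is a trap. If all players start with small probabilities, no favourite appears at any fixed $t<1$, and the game is decided in a thin layer before the terminal time. That layer is governed by
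\begin{equation}\label{eq:F}
F_x(s):=\sum_ix_i\,\Phi\bigg(\frac{\log x_i+s/2}{\sqrt s}\bigg),
\end{equation}
where $\Phi$ is the standard normal distribution function. The function $F_x$ is an increasing bijection from $[0,\infty)$ to $[0,1)$. Denote the ranked coordinates of $X$ by $X_{(1)}\ge X_{(2)}\ge\cdots$.

\begin{Theorem}\label{th:leader}
For all $n\ge2$, $x\in\Delta_n$ and $s\ge2$,
\[
\E_x\big[|X_{(1)}(s)-F_x(s)|+X_{(2)}(s)\big]\le C\,\frac{\log s}{\sqrt s}.
\]
\end{Theorem}

Thus at a given late time there is at most one favourite. Our main theorem describes the exceptional times at which the favourite is challenged. For $0<b\le m\le1$, let $Q_{m,b}$ be the law of the two-player game with total stake $m$,
\[
\d\omega(s)=\frac m\pi\sin\Big(\frac{\pi\omega(s)}m\Big)\d W(s),\qquad\omega(0)=b.
\]
Path spaces carry the topology of locally uniform convergence, and finite measures the weak topology.

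\begin{Theorem}\label{th:duels}
Let $x^n\in\Delta_n$ satisfy $\max_ix^n_i\to0$. Let $X$ be the game started from $x^n$, and put $F_n:=F_{x^n}$.
\begin{enumerate}
\item[$(i)$] In probability,
\[
\sup_{s\ge0}\Big(\big|X_{(1)}(s)+X_{(2)}(s)-F_n(s)\big|+X_{(3)}(s)\Big)\longrightarrow0.
\]
\item[$(ii)$] Fix $b\in(0,1)$ and let $\tau_i:=\inf\{s:X_i(s)\ge b\}$. Then, in law,
\[
\Xi_n:=\sum_{i:\tau_i<\infty}\delta_{(F_n(\tau_i),\,X_i(\tau_i+\cdot))}\longrightarrow\delta_{(b,\mathbf b)}+\Xi,
\]
where $\mathbf b$ is the constant path equal to $b$, and $\Xi$ is a Poisson point process with intensity $b^{-1}\mathbf 1_{(b,1)}(m)\,\d m\,Q_{m,b}(\d\omega)$.
\end{enumerate}
In particular, the number $N_b$ of players whose win-probability ever reaches $b$ converges in law to $1+\mathrm{Poisson}((1-b)/b)$.
\end{Theorem}

In the clock $m=F_n(s)$, an incumbent holds win-probability $m$ and the rest is spread over negligible players. The deterministic point in $(ii)$ records the incumbent's passage through the level $b$. Afterwards, challengers reach $b$ at rate $1/b$, one at a time, and each plays the incumbent for the stake $m$. Such a challenger wins the duel with probability $b/m$, so the incumbent is replaced at rate $1/m$. None of this structure is imposed in \eqref{eq:problem}, where all $n$ players move at all times.

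\begin{Corollary}\label{cor:equal}
Let $x^n=(1/n,\dots,1/n)$ and $n\to\infty$.
\begin{enumerate}
\item[$(i)$] $u_n(x^n)=(n-\frac12)\log n+\frac12+O(n^{-\gamma})$.
\item[$(ii)$] For fixed $k$, the processes $nX_1,\dots,nX_k$ converge in law to independent copies of $(\e^{W(s)-s/2})_{s\ge0}$. In particular, $\log(nM_1(1/2))$ converges in law to $\mathcal N(-\frac12\log2,\log2)$.
\item[$(iii)$] If $\lambda\in\R$ and $1-t_n=n^{-2}\exp(-\lambda\sqrt{8\log n})$, then $\max_iM_i(t_n)\to\Phi(\lambda)$ in probability.
\end{enumerate}
\end{Corollary}

The time $s=2\log n$ is familiar from the random energy model. A sum of $n$ independent martingale geometric Brownian motions started from $1/n$ stays near $1$ before that time and collapses afterwards; see Bovier, Kurkova and L\"owe \cite{BKL} and Ben Arous, Bogachev and Molchanov \cite{BBM}. In the game the sum must remain $1$, and Theorem \ref{th:leader} says that a single player collects the mass that would otherwise be lost. The count $N_b$ was introduced by Aldous and Shkolnikov \cite{AS}. They observed that its mean is $1/b$ in every continuous contest that starts below $b$, and found its extremal laws. Theorem \ref{th:duels} identifies the law selected by maximal entropy.

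\begin{Remark}
We do not treat a many-player version of the absorbing model of {\rm\cite{GHPR}}. In that model the volatility is bounded below up to the boundary, so the inequality $A_{ii}\le1$, on which our proofs rest, fails.
\end{Remark}

\section{Estimates that do not depend on the number of players}\label{sec:estimates}

By a covariance we mean a symmetric non-negative matrix $\Sigma$ with range $H_n$. Write $L_\Sigma f:=\tr(\Sigma\nabla^2f)$ and $L:=L_a$. Thus $X$ has generator $L/2$, and $Lu=n-1$. For a positive definite quadratic form $Q$ on $H_n$, the inequality $\lambda\ge1+\log\lambda$ applied to the eigenvalues of $\Sigma Q$ gives
\begin{equation}\label{eq:amgm}
\tr(\Sigma Q)\ge n-1+\log\det\Sigma+\log\det Q.
\end{equation}
The Hamilton--Jacobi--Bellman form of \eqref{eq:MA} is therefore
\begin{equation}\label{eq:gap}
\Ec_n(\Sigma,x):=L_\Sigma u_n(x)-(n-1)-\log\det\Sigma-2u_n(x)\ge0,\quad\text{with equality for }\Sigma=a_n(x).
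\end{equation}

Let $D:=\diag(x)$. We call $D\nabla f$ and $D\nabla^2fD$ the scaled gradient and scaled Hessian of $f$. The map $D^{-1}$ sends $H_n$ onto $x^\perp$, and
\begin{equation}\label{eq:det}
\det Q=\e^{2V(x)}\det\big(DQD|_{x^\perp}\big),
\end{equation}
where the last determinant is taken in an orthonormal basis. Indeed, the ratio of the two determinants does not depend on $Q$, and for $Q=D^{-2}$ it equals $|x|^2\prod_ix_i^{-2}$.

We first show that $V$ almost solves \eqref{eq:MA}.

\begin{Lemma}\label{lem:V}
The Hessian of $V$ is positive definite, and $\Theta:=\e^{-2V}\det\nabla^2V$ satisfies $\max\{0,1-7\rho_0\}\le\log\Theta\le1$. Moreover, $V\le u\le V+\frac12$.
\end{Lemma}

\begin{proof}
Put $p_i:=x_i^2/|x|^2$, $p_*:=\max_ip_i<1$, and
\[
\alpha:=\sum_i\frac{p_i^2}{1+p_i},\qquad\alpha':=\sum_i\frac{p_i^{3/2}}{1+p_i}.
\]
Then $\alpha=\theta p_*/(1+p_*)$ for some $\theta\in[p_*,1]$, so $\alpha<1/2$. Hence the scaled Hessian $N=I+\diag(p)-2pp^\top$ of $V$ is positive definite. By \eqref{eq:det}, $\Theta=\det(N|_{x^\perp})$. Since $N-I\le\diag(p)$, we get $\log\Theta\le\sum_ip_i=1$.

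Next, $\det(N|_{x^\perp})=\det N\cdot x^\top N^{-1}x/|x|^2$, and the Sherman--Morrison formula gives
\[
\Theta=\big((1-2\alpha)(1-\alpha)+2\alpha'^2\big)\prod_i(1+p_i).
\]
We have $\alpha'^2\ge\alpha^2/p_*$ and $\prod_i(1+p_i)\ge(1+p_*)(2-p_*)$. Therefore
\[
\Theta\ge(2-p_*)\big(1-p_*(1-\theta)(2\theta-1)\big)\ge(2-p_*)\big(1-p_*(1-p_*)\big)=1+(1-p_*)^3\ge1.
\]
Also $\alpha\le\rho_0=\sum_ip_i^2$. For $\rho_0\le1/7$ this yields $\log\Theta\ge1-\rho_0/2+\log(1-3\rho_0)\ge1-7\rho_0$. For larger $\rho_0$ the same bound follows from $\Theta\ge1$.

Let $\bar x$ be the barycentre and $V_\lambda(x):=V(\bar x+(x-\bar x)/\lambda)-(n-1)\log\lambda$. On the simplex dilated by $\lambda$ we have $\e^{2V_\lambda}\le\det\nabla^2V_\lambda\le\e^{2V_\lambda+1}$, and $V_\lambda$ blows up at its boundary. For $\lambda<1$, the function $u-V_\lambda$ has an interior maximum. There $\nabla^2u\le\nabla^2V_\lambda$, so $u-V_\lambda\le1/2$. For $\lambda>1$ it has an interior minimum in $\Delta_n$, at which the reverse comparison gives $u-V_\lambda\ge0$. Let $\lambda\to1$.
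\end{proof}

The next lemma is a form of the Schwarz lemma of Yau \cite{Yau}. We include the proof because we need the exact constant.

\begin{Lemma}\label{lem:schwarz}
$A_{ii}\le1$ on $\Delta_n$ for every $i$.
\end{Lemma}

\begin{proof}
Fix a point. Choose affine coordinates in which $\nabla^2u$ is the identity at that point and $x_i$ depends on the first coordinate only. Then $a_{ii}$ is a constant multiple of the entry $u^{11}$ of the inverse Hessian. In this proof, subscripts on $u$ denote derivatives. Differentiating $\log\det\nabla^2u=2u+\mathrm{const}$ twice gives $\sum_ju_{11jj}=2+\sum_{j,l}u_{1jl}^2$ at the point. Hence
\[
L\log a_{ii}=-\sum_ju_{11jj}+2\sum_{j,l}u_{1jl}^2-\sum_ju_{11j}^2\ge-2.
\]
Since $L(-2\log x_i)=2A_{ii}$, we obtain $L\log A_{ii}\ge2(A_{ii}-1)$ on $\Delta_n$.

For large $R$, the function $\log A_{ii}+2\log(R-u)$ attains its maximum on $\{u<R\}$. At a maximum point,
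\[
0\ge2(A_{ii}-1)-\frac{2(n-1)}{R-u}-\frac{2\nabla u^\top a\nabla u}{(R-u)^2}.
\]
As $u\ge V\ge0$, it follows that $A_{ii}(R-u)^2\le R^2+nR+\sup\nabla u^\top a\nabla u$ at that point, and hence throughout $\{u<R\}$. Divide by $R^2$ and let $R\to\infty$, using \eqref{eq:BWZgrad}.
\end{proof}

We shall compare the game with the one played by its first $k$ players alone. For $1\le k<n$, define the following functions of $x\in\Delta_n$:
\begin{equation}\label{eq:split}
m:=\sum_{i\le k}x_i,\qquad z:=\frac{(x_1,\dots,x_k)}m\in\Delta_k,\qquad y:=(x_{k+1},\dots,x_n),\qquad\rho_k:=\frac{\sqrt k\,|y|}m.
\end{equation}

\begin{Lemma}\label{lem:barrier}
Let $\rho=\rho_k$ for some $0\le k<n$, and let $\Sigma$ be a field of covariances on $\{\rho\le1\}$ with $\Sigma\le7D^2$. Then $L_\Sigma\rho^\gamma\le\rho^\gamma$ on that set. If $K>0$ and $f\in C^2(\Delta_n)$ satisfies
\[
f\le K\quad\text{and}\quad L_\Sigma f\ge2f-K\rho\quad\text{on }\{\rho\le1\},
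\]
then $f\le K\rho^\gamma$ on $\{\rho\le1\}$.
\end{Lemma}

\begin{proof}
Let $p$ be as above and $r_i:=x_i^4/\sum_jx_j^4$. The scaled gradient of $\log\rho_0$ is $4(r-p)$, of squared length at most $32$. Its scaled Hessian is bounded above by the non-negative matrix $12\diag(r)+8pp^\top$, of trace at most $20$. For $k\ge1$, the scaled gradient of $\log\rho_k$ is $(-z,(y_i^2/|y|^2)_i)$, of squared length at most $2$. Its scaled Hessian is bounded above by $zz^\top\oplus\diag(y_i^2/|y|^2)$, of trace at most $2$. In all cases,
\[
L_\Sigma\rho^\gamma\le7(20\gamma+32\gamma^2)\rho^\gamma\le\rho^\gamma.
\]
For $\delta>0$, the function $f-K\rho^\gamma+\delta\sum_i\log x_i$ tends to $-\infty$ at $\partial\Delta_n$ within $\{\rho\le1\}$, so it attains its maximum on that set. If $\rho=1$ at a maximum point, the maximum is non-positive. Otherwise, at that point,
\[
0\ge2f-K\rho-K\rho^\gamma-7n\delta\ge2(f-K\rho^\gamma)-7n\delta,
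\]
and the maximum is at most $7n\delta/2$. Let $\delta\to0$.
\end{proof}

\section{Proof of the first two theorems}

\subsection{Bounds on the entropy and the volatility}

Lemma \ref{lem:V} controls the determinant of $A$, and Lemma \ref{lem:schwarz} its trace. The two bounds are so close to equality in \eqref{eq:amgm} that they control every eigenvalue.

\begin{proof}[Proof of Theorem \ref{th:bounds}]
We have $Ax=0$, and on $x^\perp$ the matrix $A$ is the inverse of $D\nabla^2uD|_{x^\perp}$. Let $\lambda_1,\dots,\lambda_{n-1}$ be its eigenvalues there. By \eqref{eq:det} and Lemma \ref{lem:V}, $\sum_j\log\lambda_j=2(V-u)\ge-1$. By Lemma \ref{lem:schwarz}, $\sum_j\lambda_j\le n$. Consequently
\[
\sum_j(\lambda_j-1-\log\lambda_j)\le2.
\]
Each term is non-negative, so each is at most $2$, which forces $1/20\le\lambda_j\le5$. Moreover, $\tr A\ge n-1+\sum_j\log\lambda_j\ge n-2$. This proves $(ii)$.

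The first part of $(i)$ is in Lemma \ref{lem:V}. For the second, let $f:=V+\frac12-u\le\frac12$. By \eqref{eq:amgm} and Lemma \ref{lem:V},
\[
Lf=LV-(n-1)\ge\log\Theta+2V-2u\ge2f-7\rho_0.
\]
Since $\rho_0\le1$ everywhere, Lemma \ref{lem:barrier} gives $f\le7\rho_0^\gamma$.
\end{proof}

We record some consequences. Since $A_{ii}\le1$, each $\log X_i$ has bounded drift and volatility, so $X$ stays in $\Delta_n$ at all finite times. Also $\E[X_i(s)^2]\le\e^sx_i^2$. By Doob's inequality and $A\le5I$, for any set $\mathcal I$ of players,
\begin{equation}\label{eq:doob}
\E\Big[\sup_{s\le t}\sum_{i\in\mathcal I}X_i(s)^2+\sup_{s\le t}\Big|\sum_{i\in\mathcal I}(X_i(s)-x_i)\Big|^2\Big]\le24\,\e^t\sum_{i\in\mathcal I}x_i^2.
\end{equation}
For $z\in\Delta_k$ and $\eta\in H_k$, writing $\eta/z$ for the coordinatewise quotient, we have
\begin{equation}\label{eq:grad}
\nabla^2u_k(z)(\eta,\eta)\ge\tfrac15|\eta/z|^2\ge\tfrac15|\eta|^2,\qquad|\nabla u_k(z)\cdot\eta|\le4\sqrt k\,|\eta/z|.
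\end{equation}
The first bound restates $A\le5P$. For the second we may assume $|\eta/z|=1/2$. Convexity and Lemma \ref{lem:V} then give
\[
\nabla u_k(z)\cdot\eta\le\tfrac12+V(z+\eta)-V(z)\le\tfrac12+\log\tfrac32+\sqrt k\le2\sqrt k,
\]
and the same applies to $-\eta$.

\subsection{Comparison with a smaller game}

We now show that players who are small in $\ell^2$ have little effect on the others, even if together they hold much of the probability. Vectors and matrices indexed by $\{1,\dots,k\}$ are padded with zeros when necessary.

\begin{Proposition}\label{prop:compare}
Let $1\le k<n$ and $x\in\Delta_n$ with $\rho_k(x)\le1$. With the notation \eqref{eq:split},
\begin{equation}\label{eq:hcompare}
|h(x)-h(z(x))-\log m(x)|\le C\rho_k(x)^\gamma.
\end{equation}
Moreover, the game $X$ started from $x$ can be coupled with a $k$-player game $Z'$ started from $z(x)$ so that, for all $t\ge0$ and $\lambda\in(0,1]$,
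\begin{equation}\label{eq:coupling}
\P\Big[\sup_{s\le t}|X(s)-m(x)Z'(s)|>\lambda\Big]\le C\e^t\lambda^{-2}\rho_k(x)^\gamma.
\end{equation}
\end{Proposition}

\begin{proof}
Write $\rho=\rho_k$ and $u=u_n$, and work on $\{\rho\le1\}$. Define
\[
v(x):=u_k(z)-(k-1)\log m-\sum_{i>k}\log x_i,
\]
so that $u-v=h(x)-h(z)-\log m$. By Lemma \ref{lem:V}, this is within $1/2$ of $\log(|x|/|mz|)$. Since $|y|\le m/\sqrt k\le|mz|$, we get $|u-v|\le1$.

For $\xi\in H_n$, put $\mu:=m^{-1}\sum_{i\le k}\xi_i$ and $\eta:=m^{-1}(\xi_1,\dots,\xi_k)-\mu z\in H_k$. Then $m(x+t\xi)=m(1+t\mu)$ and $z(x+t\xi)=z+t\eta/(1+t\mu)$. Therefore
\begin{equation}\label{eq:hessv}
\nabla^2v(\xi,\xi)=\nabla^2u_k(z)(\eta,\eta)-2\mu\nabla u_k(z)\cdot\eta+(k-1)\mu^2+\sum_{i>k}\frac{\xi_i^2}{x_i^2}.
\end{equation}
The linear map
\begin{equation}\label{eq:shear}
\xi\longmapsto(m\eta,\xi_{k+1},\dots,\xi_n)\in H_k\times\R^{n-k}
\end{equation}
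has determinant one, because $m\eta_i=\xi_i+z_i\sum_{j>k}\xi_j$.

\medskip\noindent\emph{Step 1: upper bound for $u-v$.} Consider the covariance
\[
\Sigma:=m^2a_k(z)+\sum_{i>k}x_i^2(e_i-z)(e_i-z)^\top,
\]
where $(e_i)$ is the canonical basis. For $w\in\R^n$ we have $|y|^2(z\cdot w)^2\le\rho^2\sum_{i\le k}x_i^2w_i^2$. Together with Theorem \ref{th:bounds}, this shows that $\Sigma\le7D^2$. The map \eqref{eq:shear} turns $\Sigma$ into $m^2a_k(z)\oplus\diag(y_i^2)$, so $\det\Sigma=\e^{-2v}$. By \eqref{eq:hessv},
\[
L_\Sigma v=n-1+(k-1)|y|^2/m^2\le n-1+\rho.
\]
Now \eqref{eq:gap} gives $L_\Sigma(u-v)\ge2(u-v)-\rho$, and Lemma \ref{lem:barrier} yields $u-v\le\rho^\gamma$.

\medskip\noindent\emph{Step 2: lower bound for $u-v$.} Let $\xi$ be a centred Gaussian vector with covariance $a(x)$. Let $c=c(x)$ be the covariance of $\eta$, which is non-degenerate on $H_k$, and let $\beta=\beta(x):=\E[\mu\eta]$. As $m\mu=-\sum_{i>k}\xi_i$, we have $\E[\mu^2]\le5\rho^2/k$. As $\eta_i/z_i=\xi_i/x_i-\mu$, the standard deviation of $w\cdot(\eta/z)$ is at most $2\sqrt5|w|$ for every $w\in\R^k$. By the Cauchy--Schwarz inequality and \eqref{eq:grad},
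\begin{equation}\label{eq:beta}
|\beta/z|\le10\rho/\sqrt k,\qquad|\nabla u_k(z)\cdot\beta|\le40\rho.
\end{equation}
The Hadamard--Fischer inequality, applied after the map \eqref{eq:shear}, gives
\[
\e^{-2u}=\det a\le m^{2(k-1)}\det c\,\prod_{i>k}x_i^2A_{ii}.
\]
Write $\Ec:=\Ec_k(c,z)\ge0$. Taking expectations in \eqref{eq:hessv}, and using $A_{ii}\ge1+\log A_{ii}$, we find
\[
Lv\ge n-1+\Ec+\log\det c+2u_k(z)+\sum_{i>k}\log A_{ii}-80\rho.
\]
The last two displays combine to
\begin{equation}\label{eq:step2}
L(v-u)\ge2(v-u)+\Ec-80\rho.
\end{equation}
Lemma \ref{lem:barrier} yields $v-u\le80\rho^\gamma$, which completes the proof of \eqref{eq:hcompare}.

\medskip\noindent\emph{Step 3: the coupling.} By It\^o's formula, $Z:=z(X)$ satisfies $\d Z=c(X)^{1/2}\d B-\beta(X)\d s$ for a Brownian motion $B$ in $H_k$. Let $Z'$ be the strong solution of $\d Z'=a_k(Z')^{1/2}\d B$ with $Z'(0)=Z(0)$. Both square roots are the symmetric ones. The midpoint $\bar Z:=(Z+Z')/2$ has covariance rate $\bar c:=\frac14(c^{1/2}+a_k(Z')^{1/2})^2$. Concavity of $\log\det$ gives
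\[
2\log\det\bar c\ge\log\det c+\log\det a_k(Z').
\]
(This device is used in \cite{BWZ} to prove convexity of the value function.) Let
\[
J:=u_k(Z)+u_k(Z')-2u_k(\bar Z),
\]
so that $J\ge|Z-Z'|^2/20$ by \eqref{eq:grad}. Apply \eqref{eq:gap} to each of the three terms. Until $\rho(X)$ reaches $1$, the drift of $J$ is at most
\[
J+\tfrac12\Ec+\big(\nabla u_k(\bar Z)-\nabla u_k(Z)\big)\cdot\beta\le J+\tfrac12\Ec+120\rho.
\]
Here we used \eqref{eq:grad}, \eqref{eq:beta} and $\bar Z\ge Z/2$. By \eqref{eq:step2}, the drift of $(u-v)(X)$ is at most $u-v-\frac12\Ec+40\rho$. By Lemma \ref{lem:barrier}, the drift of $\rho(X)^\gamma$ is at most $\rho^\gamma/2$. The terms in $\Ec$ cancel in
\[
\Lambda:=J+(u-v)(X)+320\rho(X)^\gamma,
\]
whose drift is therefore at most $\Lambda$. Furthermore, $\Lambda\ge J+\rho(X)^\gamma$ and $\Lambda(0)\le321\rho(x)^\gamma$.

Thus $\e^{-s}\Lambda(s)$, stopped when $\rho(X)$ reaches $1$, is a non-negative supermartingale, and $\Lambda\ge1$ at that stopping time. The maximal inequality gives
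\[
\P\Big[\sup_{s\le t}|Z(s)-Z'(s)|>\lambda/3\Big]\le C\e^t\lambda^{-2}\rho(x)^\gamma.
\]
Finally, $|X-m(x)Z'|\le|y(X)|+|m(X)-m(x)|+|Z-Z'|$. The first two terms are controlled by \eqref{eq:doob} with $\mathcal I=\{k+1,\dots,n\}$, since $|y(x)|\le\rho(x)$.
\end{proof}

\subsection{Well-posedness for infinitely many players}

\begin{proof}[Proof of Theorem \ref{th:infinite}]
To obtain the continuous extension, it suffices to prove that $(\P_{x^j})_j$ converges whenever $x^j\in\Kc_0$ converges to some $x\in\Kc$. If $x=0$, then \eqref{eq:doob} shows that the limit is the zero path.

Let $x\ne0$, and let $\mathcal I$ index $k$ of its largest coordinates, all positive. Define $m$, $z$ and $\rho$ as in \eqref{eq:split}, with $\mathcal I$ in place of $\{1,\dots,k\}$. If $x$ has finite support, we take $\mathcal I$ to be the support, and $\rho(x)=0$. Otherwise $\rho(x)\to0$ as $k\to\infty$, because
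\[
k\sum_{i>k}x_{(i)}^2\le kx_{(k)}\sum_{i>k}x_{(i)}\le\sum_{i>k}x_{(i)}.
\]
For fixed $\mathcal I$, the values of $m,z,\rho$ at $x^j$ converge to their values at $x$. The $k$-player game has locally Lipschitz coefficients and does not leave $\Delta_k$, so its law is continuous in the starting point in $\Delta_k$. By \eqref{eq:coupling}, for large $j$ the law $\P_{x^j}$ is therefore close to that of $m(x)X$ under $\P_{z(x)}$, with a Prokhorov error that vanishes with $\rho(x)$. Hence $(\P_{x^j})_j$ is Cauchy. This gives the extension, and also $(ii)$. The same argument with \eqref{eq:hcompare} extends $h$.

Let $f,g$ be bounded continuous path functionals, with $f$ depending only on the path up to time $s$. The identity $\E_x[f(X)g(X(s+\cdot))]=\E_x[f(X)\E_{X(s)}[g(X)]]$ holds on $\Kc_0$, and both sides are continuous in $x$. This proves the Markov property. The martingale property passes to the limit in the same way. So does the bound
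\[
\E_x\Big[\sup_{s\le t}\Big|\sum_{i\le k}(X_i(s)-x_i)\Big|^2\Big]\le24\,\e^t\sum_{i>k}x_i^2,
\]
which on $\Kc_0$ follows from \eqref{eq:doob}. Letting $k\to\infty$ shows that $\sum_iX_i$ is constant.

In a finite game, for $i\ne j$, the drift of $\sqrt{X_iX_j}$ is $-\frac18(A_{ii}+A_{jj}-2A_{ij})\sqrt{X_iX_j}$. Since $(e_i-e_j)^\top P(e_i-e_j)\ge1$, Theorem \ref{th:bounds} gives
\begin{equation}\label{eq:pair}
\E_x\Big[\sqrt{X_i(s)X_j(s)}\Big]\le\e^{-s/160}\sqrt{x_ix_j}.
\end{equation}
This too extends to $\Kc$. Hence at most one of the martingale limits $X_i(\infty)$ is non-zero. Their sum is at most $\sum_ix_i$ and has mean $\sum_ix_i$, which completes the proof of $(i)$.
\end{proof}

\section{Asymptotics near the terminal time}

\subsection{The win-probability of the leader}

Fix $T\ge2$ and put $\eps:=T^{-2}$. To measure how much of a player's probability will be visible by time $T$, we price a call option on it. For $s\le T$ and $w>0$, let
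\[
\psi(s,w):=\E\big[(w\e^{W(T-s)-(T-s)/2}-\eps)^+\big],\qquad Y_i(s):=\psi(s,X_i(s)),\qquad\Psi_T(s):=\sum_iY_i(s).
\]
By Jensen's inequality,
\begin{equation}\label{eq:XY}
(X_i-\eps)^+\le Y_i\le X_i,\qquad\text{and hence}\qquad X_{(1)}+X_{(2)}\le\Psi_T+2\eps.
\end{equation}
The first assertion below is the robustness of the Black--Scholes formula \cite{EJS}.

\begin{Lemma}\label{lem:call}
Each $Y_i$ is a supermartingale on $[0,T]$, and
\[
\E_x\Big[\sup_{s\le T}|\Psi_T(s)-F_x(T)|\Big]\le C\,\frac{\log T}{\sqrt T}.
\]
\end{Lemma}

\begin{proof}
We have $\partial_s\psi+\frac12w^2\partial_{ww}\psi=0$, and the Black--Scholes formula gives $0\le w^2\partial_{ww}\psi\le\eps/\sqrt{2\pi(T-s)}$. The drift of $Y_i$ is $-\frac12(1-A_{ii})X_i^2\partial_{ww}\psi\le0$. As $\sum_i(1-A_{ii})\le2$, the drift of $\Psi_T$ has total variation at most $\eps\sqrt T$.

The function $w-\psi(s,w)$ is concave and non-decreasing in $w$, and lies in $[0,\min\{w,\eps\}]$. Hence $0\le w(1-\partial_w\psi)\le\min\{w,\eps\}$. Since $\sum_i\d X_i=0$, the martingale part of $\Psi_T$ is $-\sum_i\int(1-\partial_w\psi)\d X_i$. Its quadratic variation grows at rate at most $5\sum_i\min\{X_i,\eps\}^2\le5\eps$. By Doob's inequality,
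\[
\E\Big[\sup_{s\le T}|\Psi_T(s)-\Psi_T(0)|\Big]\le2\sqrt{5\eps T}+\eps\sqrt T\le\frac6{\sqrt T}.
\]
Finally, let $\chi_i\sim\mathcal N(\log x_i+T/2,T)$. An exponential change of measure gives $\Psi_T(0)=\sum_ix_i\E[(1-\eps\e^{-\chi_i})^+]$, whereas $F_x(T)=\sum_ix_i\P[\chi_i>0]$. The functions $(1-\eps\e^{-\chi})^+$ and $\mathbf 1_{\{\chi>0\}}$ are at distance at most $1+2\log T$ in $L^1(\R)$, and the density of $\chi_i$ is at most $T^{-1/2}$. This proves the lemma.
\end{proof}

The visible probability is thus almost deterministic. We now show that it condenses on one player within a time of order $\log T$.

\begin{proof}[Proof of Theorem \ref{th:leader}]
Write $T$ for $s$ and put $T':=T-480\log T$. We may assume that $T$ is so large that $T'\ge T/2$. Differentiating \eqref{eq:F} shows that
\begin{equation}\label{eq:Fprime}
0<F_x'(s)\le C/\sqrt s\qquad\text{for }s\ge1.
\end{equation}
The set $\mathcal I:=\{i:X_i(T')>T'^{-2}\}$ has at most $T^2$ elements, and $\sum_{i\in\mathcal I}X_i(T')\ge\Psi_{T'}(T')$. Each coordinate is at most its geometric mean with the largest one, so
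\[
X_{(1)}(T)\ge\sum_{i\in\mathcal I}X_i(T)-\sum_{i,j\in\mathcal I,\ i<j}\sqrt{X_i(T)X_j(T)}.
\]
At time $T'$, the double sum is at most $|\mathcal I|\le T^2$ by the Cauchy--Schwarz inequality. Condition at time $T'$, and use \eqref{eq:pair}, Lemma \ref{lem:call} and \eqref{eq:Fprime}. This gives
\[
\E[X_{(1)}(T)]\ge\E[\Psi_{T'}(T')]-T^{-1}\ge F_x(T)-C\,\frac{\log T}{\sqrt T}.
\]
By \eqref{eq:XY}, the variable $\Psi_T(T)+2\eps-X_{(1)}(T)$ dominates $X_{(2)}(T)\ge0$. By the last display and Lemma \ref{lem:call}, its mean is at most $C\log T/\sqrt T$. One more application of Lemma \ref{lem:call} finishes the proof.
\end{proof}

\subsection{One challenger at a time}

We now adopt the assumptions of Theorem \ref{th:duels}. Let $s_n:=F_n^{-1}$. Since $F_n(s)\to0$ for fixed $s$, we have $s_n(m)\to\infty$ for every $m\in(0,1)$. The symbol $o(1)$ denotes quantities that tend to zero in $L^1$ as $n\to\infty$, with all other parameters fixed.

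Given $0<m<m+\delta<1$, we call $[S,T]:=[s_n(m),s_n(m+\delta)]$ a block. Let $\ell$ be the leader at time $S$; ties are always broken by the smallest index. Define $\eps$ and $Y_i$ with horizon $T$, and put $Y:=\sum_{i\ne\ell}Y_i$. This is a supermartingale on $[S,T]$. By Theorem \ref{th:leader}, Lemma \ref{lem:call} and \eqref{eq:XY},
\begin{equation}\label{eq:block}
X_\ell(S)=m+o(1),\qquad\sup_{[S,T]}|X_\ell+Y-m-\delta|=o(1),\qquad Y(S)=\delta+o(1).
\end{equation}
A challenge within the block therefore has probability $O(\delta)$. We need to show that the probability of two challengers is of smaller order.

Fix $m_0\in(0,1)$, put $\eta:=m_0/4$ and $q:=1+m_0^2/400$, and assume that $m\ge m_0$ and $\delta<\eta$. Let $\theta:=\inf\{s\in[S,T]:Y(s)\ge\eta\}$, with $\inf\emptyset=\infty$. Let $j\ne\ell$ maximise $Y_j(\theta\wedge T)$, and set
\[
R:=Y-Y_j,\qquad\mathcal B:=\Big\{\theta\le T,\ \sup_{[\theta,T]}R\ge\eta\Big\}.
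\]
Outside $\mathcal B$, we have $R<\eta$ throughout the block.

\begin{Proposition}\label{prop:one}
We have $\P[\mathcal B]\le(\delta/\eta)^q+o(1)$. Moreover, $\E[R(\zeta)\mathbf 1_{\{\zeta\le T\}}]\le(\delta/\eta)^q+o(1)$ for stopping times $\zeta\ge\theta$.
\end{Proposition}

\begin{proof}
On the positive orthant with coordinates indexed by $i\ne\ell$, let
\[
G(y):=\bigg(\Big(\sum_iy_i\Big)^2-\sum_iy_i^2\bigg)^{1/2}.
\]
This function is increasing in each variable. It is concave, being the restriction of the Lorentz norm $(t,y)\longmapsto\sqrt{t^2-|y|^2}$ to a hyperplane. Since $G^2$ is affine in each variable, $G\,\partial_{ii}G=-(\partial_iG)^2$.

Let $\theta':=\inf\{s\ge S:X_\ell(s)\le m_0/2\}$. If $\xi_\ell=0$, then $\xi^\top P\xi\ge x_\ell^2|\xi|^2$. So before $\theta'$ the matrix $(A_{ii'})_{i,i'\ne\ell}$ lies between $\kappa I$ and $5I$, where $\kappa:=m_0^2/80$. Evaluate $G$ at $(Y_i)_{i\ne\ell}$, whose coordinates are positive before $T$, and put
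\[
\Gamma:=\sum_{i\ne\ell}\big(X_i\,\partial_w\psi(s,X_i)\,\partial_iG\big)^2.
\]
The $Y_i$ have non-positive drifts and $\nabla^2G\le0$. Hence, before $\theta'$, the drift of $G$ is at most
\[
\frac\kappa2\sum_{i\ne\ell}\big(X_i\,\partial_w\psi(s,X_i)\big)^2\partial_{ii}G=-\frac{\kappa\Gamma}{2G},
\]
and its quadratic variation grows at rate at most $5\Gamma$. The drift of $G^q$ is therefore at most $\frac q2G^{q-2}\Gamma\,(5(q-1)-\kappa)=0$. Being bounded and continuous, $G^q$ stopped at $\theta'$ is a supermartingale on $[S,T]$. It starts from at most $Y(S)^q=\delta^q+o(1)$.

By \eqref{eq:block}, outside an event of vanishing probability, $\theta\le T$ implies both $\theta<\theta'$ and $Y(\theta)=\eta$. At such a time $\theta$ we have $G\le\eta$ and $G^2=\sum_{i\ne\ell}Y_i(Y-Y_i)\ge\eta R$. So $R\le\eta^{1-q}G^q$, and optional stopping gives
\[
\E[R(\theta)\mathbf 1_{\{\theta\le T\}}]\le\eta(\delta/\eta)^q+o(1).
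\]
After $\theta$, the process $R$ is a non-negative supermartingale. The maximal inequality and optional stopping give the two claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:duels}$(i)$]
Let $U(s)$ be the expression under the supremum, and fix $m_0\in(0,1/2)$. On $[0,s_n(m_0)]$, Lemma \ref{lem:call} and \eqref{eq:XY} give $\sup U\le2m_0+o(1)$.

If $\ell$ leads at time $s_n(1-m_0)$, then $1-X_\ell$ is afterwards a non-negative martingale starting from $m_0+o(1)$. Thus $U\le2\sqrt{m_0}$ at all later times, except with probability at most $\sqrt{m_0}+o(1)$.

Cut $[m_0,1-m_0]$ into intervals of equal length $\delta<\eta$. In each resulting block, outside $\mathcal B$, all players other than $\ell$ and $j$ stay below $\eta+\eps$. Moreover, by \eqref{eq:XY} and \eqref{eq:block},
\[
m+\delta-\eta-o(1)\le X_\ell+X_j\le X_{(1)}+X_{(2)}\le m+\delta+o(1)
\]
uniformly on the block. Hence $\sup U\le2\eta+o(1)$ there. The union of the events $\mathcal B$ has probability at most $\eta^{-q}\delta^{q-1}+o(1)$. Let $n\to\infty$, then $\delta\to0$, and then $m_0\to0$.
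\end{proof}

\subsection{The Poisson process of duels}

\begin{proof}[Proof of Theorem \ref{th:duels}$(ii)$]
Say that player $i$ arrives at time $\tau_i$. The maximal inequality gives $\E[N_b]\le1/b$, and each path $X_i(\tau_i+\cdot)$ is a martingale whose quadratic variation grows at rate at most $1$. So $(\Xi_n)$ is tight. It suffices to compute the limit of $\E[\exp(-\int\varphi\,\d\Xi_n)]$ for bounded continuous $\varphi(m,\omega)\ge0$ that depend on $\omega$ only up to some time $t_0$. By Theorem \ref{th:infinite}, $Q_{m,b}$ is the law of $X_1$ under $\P_{(b,m-b,0,\dots)}$, and
\[
g(m):=\int\big(1-\e^{-\varphi(m,\omega)}\big)Q_{m,b}(\d\omega)
\]
is continuous on $[b,1]$.

Take $m_0=b$, so that $\eta=b/4$. Let $\delta=(1-b)/K<\eta$ for a large integer $K$, and put $m_k:=b+k\delta$. Constants $C_b$ depend only on $b$.

\medskip\noindent\emph{Step 1: the two ends.} Let $\tau$ be the first arrival time. Part $(i)$ and Theorem \ref{th:leader} show that $F_n(\tau)\to b$ in probability. Part $(i)$ then gives $X_{(2)}(\tau)\to0$. Since $\sum_{i\ge2}X_{(i)}^2\le X_{(2)}$, the state at time $\tau$ converges in $\ell^2$ to $(b,0,\dots)$ after relabelling. By the strong Markov property and Theorem \ref{th:infinite}, the first point of $\Xi_n$ converges in probability to $(b,\mathbf b)$.

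In the block $[s_n(b-\delta),s_n(b+\delta)]$, a player other than $\ell$ can arrive only if the supermartingale $Y$ climbs from $2\delta+o(1)$ to $b-\eps$. Hence there is exactly one arrival before $s_n(m_1)$, except with probability at most $2\delta/b+o(1)$.

At time $s_n(1-\delta)$, the players who have not yet arrived hold at most $\delta+o(1)$ in total. So there is no later arrival, except with probability at most $\delta/b+o(1)$.

\medskip\noindent\emph{Step 2: arrivals in a block.} Consider the block with $m=m_k$, where $1\le k\le K-2$, and let
\[
\zeta:=\inf\Big\{s\in[S,T]:\max_{i\ne\ell}X_i(s)\ge b\Big\}.
\]
For large $n$ we have $\zeta\ge\theta$. Outside $\mathcal B$, no player other than $\ell$ and $j$ can reach $b$ in the block.

With probability tending to one, $\ell$ has arrived before $S$ and $\zeta>S$. The other players who arrived before $S$ hold at most $N_bX_{(2)}(S)$ at time $S$. This tends to zero in probability, so the probability that one of them returns to $b$ vanishes. Therefore, outside $\mathcal B$ and an event of vanishing probability, the block contains no arrival if $\zeta>T$, and otherwise contains exactly one, that of $j$ at time $\zeta$.

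Optional stopping for $X_\ell$, together with \eqref{eq:block}, gives
\[
\E[Y(\zeta\wedge T)\,|\,\Fc_S]=\delta+o(1).
\]
The leader at time $T$ holds $m+\delta+o(1)$, and $m+\delta>b$. On $\{\zeta>T\}$ this leader is therefore $\ell$, outside an event of vanishing probability. So $Y(T)\mathbf 1_{\{\zeta>T\}}=o(1)$. On $\{\zeta\le T\}\setminus\mathcal B$ we have $Y(\zeta)=b+R(\zeta)+o(1)$. Since $Y\le1$, Proposition \ref{prop:one} yields
\begin{equation}\label{eq:rate}
\E\Big[\big|\P[\zeta\le T\,|\,\Fc_S]-\delta/b\big|\Big]\le C_b\delta^q+o(1).
\end{equation}

\medskip\noindent\emph{Step 3: the law of a duel.} Let $W_k:=\exp(-\varphi(F_n(\zeta),X_j(\zeta+\cdot)))$ if $\zeta\le T$, and $W_k:=1$ otherwise. On $\{S<\zeta\le T\}\setminus\mathcal B$ we have
\[
X_j(\zeta)=b,\qquad X_\ell(\zeta)=m+\delta-b-R(\zeta)+o(1),\qquad\max_{i\ne j,\ell}X_i(\zeta)\le R(\zeta)+\eps.
\]
After relabelling, $X(\zeta)$ is thus within $\delta+2\sqrt{R(\zeta)}+o(1)$ of $(b,m-b,0,\dots)$ in $\ell^2$. By Proposition \ref{prop:one} and Markov's inequality,
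\[
\P\big[\zeta\le T,\ R(\zeta)>\delta^{(q-1)/2}\big]\le C_b\delta^{(q+1)/2}+o(1).
\]
The map $(m,x)\longmapsto\E_x[1-\e^{-\varphi(m,X_1)}]$ is continuous on $[0,1]\times\Kc$ by Theorem \ref{th:infinite}. Its continuity is uniform over the points of the compact set $\{(m,(b,m-b,0,\dots)):m\in[b,1]\}$. The strong Markov property at $\zeta$ and \eqref{eq:rate} now give
\begin{equation}\label{eq:Wk}
\limsup_{n\to\infty}\E\Big[\big|\E[W_k\,|\,\Fc_S]-1+\delta g(m_k)/b\big|\Big]\le\delta\,r(\delta),
\end{equation}
where $r(\delta)$ does not depend on $k$ and tends to zero with $\delta$.

\medskip\noindent\emph{Step 4: independence.} By \eqref{eq:Fprime}, $T-S\to\infty$ and $F_n(T-t_0)\to m+\delta$. Apply Theorem \ref{th:leader} at time $T-t_0$. On $\{\zeta>T-t_0\}$, outside an event of vanishing probability, $\ell$ leads at that time and the other coordinates have $\ell^2$ norm $o(1)$. By \eqref{eq:doob}, it follows that $\P[T-t_0<\zeta\le T]\to0$. Hence $W_k$ differs by $o(1)$ from an $\Fc_T$-measurable variable with values in $[0,1]$.

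We may therefore condition successively at the starting times of the blocks. By \eqref{eq:Wk},
\[
\limsup_{n\to\infty}\bigg|\E\Big[\prod_{k=1}^{K-2}W_k\Big]-\prod_{k=1}^{K-2}\Big(1-\frac{\delta g(m_k)}b\Big)\bigg|\le r(\delta).
\]
By Steps 1 and 2, $\exp(-\int\varphi\,\d\Xi_n)$ and $\e^{-\varphi(b,\mathbf b)}\prod_kW_k$ differ in $L^1$ by at most $C_b(\delta+\delta^{q-1})+o(1)$. Letting $n\to\infty$ and then $\delta\to0$, we obtain
\[
\E\Big[\exp\Big(-\int\varphi\,\d\Xi_n\Big)\Big]\longrightarrow\exp\bigg(-\varphi(b,\mathbf b)-\frac1b\int_b^1g(m)\,\d m\bigg).
\]
This is the Laplace functional of $\delta_{(b,\mathbf b)}+\Xi$. The statement on $N_b$ follows by taking total masses.
\end{proof}

\subsection{Players of equal strength}

\begin{proof}[Proof of Corollary \ref{cor:equal}]
At the barycentre, $V=(n-\frac12)\log n$ and $\rho_0=1/n$. So $(i)$ follows from Theorem \ref{th:bounds}$(i)$.

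For $(ii)$, the process $\log(nX_i)$ starts from $0$ and has drift $-A_{ii}/2$, and the covariation rates of these processes are the $A_{ij}$. We have $\sum_i(1-A_{ii})\le2$ and $\sum_jA_{ij}^2\le25$. By exchangeability, at every time and for $i\ne j$,
\[
\E[|1-A_{ii}|]\le\frac2n,\qquad\E[A_{ij}^2]\le\frac{25}{n-1}.
\]
The functional central limit theorem for continuous martingales gives the convergence. Half-time corresponds to $s=\log2$.

In $(iii)$, the logarithmic time is $s=2\log n+\lambda\sqrt{8\log n}$. Then $F_n(s)=\Phi((s/2-\log n)/\sqrt s)\to\Phi(\lambda)$, and Theorem \ref{th:leader} applies.
\end{proof}

\end{document}
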